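\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\pc}{\operatorname{pc}}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ve}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\title{The degree of pseudoconcavity of flag domains\\ and finiteness of their cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $D$ be a flag domain, and let $d$ be the dimension of its base cycle minus the ampleness of the normal bundle of that cycle. Small neighborhoods of the cycle are known to be pseudoconcave of degree $d$. We show that every holomorphic vector bundle on $D$ itself has finite-dimensional cohomology in all degrees below $d$, and we prove a corresponding statement for coherent sheaves. If $D$ is measurable, we exhaust all of $D$ by smooth hypersurfaces with at least $d$ negative Levi eigenvalues. For period domains and for the flag domains of several classical series we prove that $d$ is the exact degree of pseudoconcavity. For the unitary groups, among others, we also show that finiteness fails in degree $d$.
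\end{abstract}

\section{Introduction}
Let $G$ be a connected complex semisimple Lie group and $G_0\subset G$ a connected non-compact real form with simple Lie algebra. A \emph{flag domain} is an open $G_0$-orbit $D\ne Z$ in a flag manifold $Z=G/Q$. Hayama, Huckleberry and Latif (\cite{HHL}) proved that $D$ is pseudoconcave unless it is holomorphically convex, and in the equal rank case they bounded the degree of pseudoconcavity from below. They expressed the hope that finiteness theorems for higher cohomology would follow. Here we prove such a theorem for every flag domain, and we show in large families that the degree obtained is optimal. We first fix the terminology and then state the results (Theorem \ref{main}).

\subsection{Concavity and finiteness}
\subsubsection{Generalities}
Two notions of concavity will be used. The first is that of \cite{HHL}, which goes back to Andreotti (\cite{A}). The second is the stronger one needed in Andreotti--Grauert theory. We write $Lf$ for the Levi form of a function $f$.

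\begin{definition}
Let $U$ be a connected non-compact complex manifold.
\begin{enumerate}
\item $U$ is \emph{pseudoconcave of degree $k$} if there is a non-empty open set $Y\Subset U$ such that each point of $\partial Y$ is the center of an immersed closed $k$-dimensional polydisk in $U$ whose boundary lies in $Y$. The largest such $k$ is denoted by $\pc(U)$, with $\pc(U)=0$ if there is none.
\item A \emph{concave exhaustion of degree $k$} is a continuous proper function $\rho:U\to[0,b)$, $0<b\le\infty$, which on $\{\rho>0\}$ is smooth, has no critical points, and is such that $L\rho$ has at least $k$ negative eigenvalues on $\ker\partial\rho$.
\end{enumerate}
\end{definition}

\noindent
The sublevel sets $Y_c=\{\rho<c\}$ of a concave exhaustion of degree $k$ display pseudoconcavity of degree $k$. For a coherent sheaf $\F$ let $\hd\F$ be the maximum of the projective dimensions of its stalks, so that $\hd\F=0$ for vector bundles. We use the theorem of Andreotti and Grauert in the following form.

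\begin{theorem}[\cite{AG}]\label{AG}
Suppose that $U$ has a concave exhaustion of degree $k$, that $\F$ is coherent and that $i<k-\hd\F$. Then $H^i(U,\F)$ is finite-dimensional, and the restriction $H^i(U,\F)\to H^i(Y_c,\F)$ is bijective for every $c>0$.
\end{theorem}

\noindent
To compare with \cite{AG}, compose $\rho$ with a decreasing and sufficiently convex function. The result has $k+1$ positive Levi eigenvalues outside an arbitrarily small sublevel set. Thus $U$ is strongly $(n-k)$-concave, $n=\dim U$, and the range given there is $i<\operatorname{depth}\F-(n-k)$.

\subsubsection{The case of flag domains}
Fix a maximal compact subgroup $K_0\subset G_0$, with complexification $K$. The \emph{base cycle} $C_0$ is the unique $K_0$-orbit in $D$ which is a complex submanifold. Put
$$q=\dim C_0,\qquad d=q-a,$$
where $a$ is the ampleness of the normal bundle of $C_0$ (see \S2). Hong, Huckleberry and Seo (\cite{HHS}) showed that $d\ge1$ exactly when $\mathcal O(D)=\CC$, and that a small neighborhood of $C_0$ has a concave exhaustion of degree $d$. In particular $\pc(D)\ge d$.

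Recall that $D$ is \emph{measurable} if it carries a $G_0$-invariant volume form. This holds whenever $\operatorname{rank}K=\operatorname{rank}G$, for example for period domains, and whenever $Q$ is a Borel subgroup. Below, $\F|_{C_0}$ is the topological restriction, so $H^i(C_0,\F|_{C_0})$ is the direct limit of the cohomology of the neighborhoods of $C_0$.

\begin{theorem}\label{main}
Let $D$ be a flag domain.
\begin{enumerate}
\item If $\F$ is a coherent sheaf on $D$ and $i<d-\hd\F$, then $H^i(D,\F)$ is finite-dimensional and the restriction $H^i(D,\F)\to H^i(C_0,\F|_{C_0})$ is bijective.
\item If $D$ is measurable, then $D$ has a $K_0$-invariant concave exhaustion of degree $d$ whose zero set is $C_0$.
\item If $D$ is a period domain, or a flag domain of $SU(p,p')$, of $Sp(k,k')$, or of $SO_0(p,p')$ with $pp'$ even, then $\pc(D)=d$.
\item Let $G_0$ be $SU(p,p')$, $Sp(k,k')$ or $SO_0(p,p')$. In the last case assume that $Z$ consists of flags of isotropic subspaces of dimension less than $(p+p')/2$. Then $H^d(D,\mathcal E)$ is infinite-dimensional for some homogeneous vector bundle $\mathcal E$.
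\end{enumerate}
\end{theorem}

\noindent
In parts 3 and 4 the number $d$ is given by a closed formula (Theorem \ref{exact}). Part 2 turns the dichotomy of \cite{HHL} into a global one.

\begin{corollary}
A measurable flag domain is either holomorphically convex or has a concave exhaustion of positive degree.
\end{corollary}

\section{Background on cycles}
For the general facts used here see \cite{W} and \cite{FHW}. Let $\fg=\mathfrak k\oplus\fs$ be the complexified Cartan decomposition, $\fs_0=\fs\cap\fg_0$, and $B$ the Killing form. A bar denotes conjugation of $\fg$ with respect to $\fg_0$. For $z\in Z$ let $\mathfrak q_z$ be the isotropy algebra and $\fn_z$ its nilradical. The form $B$ identifies $T_z^*Z$ with $\fn_z$, and hence the conormal bundle of $C_0$ with
$$N^*=\{(x,\xi)\in C_0\times\fs:\ \xi\in\fn_x\}.$$
The fibers of the projection $\pi:\PP(N^*)\to\PP(\fs)$ are the sets $C_\xi=\{x\in C_0:\xi\in\fn_x\}$, $\xi\neq0$. The ampleness $a$ is the maximum of their dimensions. Thus
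\begin{equation}\label{defd}
d=\min\{\operatorname{codim}_{C_0}C_\xi:\ 0\ne\xi\in\fs,\ C_\xi\ne\emptyset\}.
\end{equation}

We only need the $G_0$-translates of $C_0$. They are parameterized by the symmetric space $M=G_0/K_0$, with base point $o$ and metric $B|_{\fs_0}$: for $m=g.o$ put $C_m=g(C_0)$. The incidence space $\mathfrak X=\{(z,m):z\in C_m\}$ is $G_0$-homogeneous. Its projections $\mu:\mathfrak X\to D$ and $\nu:\mathfrak X\to M$ are therefore fiber bundles, and $\nu$ is proper. The $\mu$-fiber over $z$ is the closed submanifold
$$M_z=\{m\in M:z\in C_m\}.$$
We have $M_{gz}=g(M_z)$, and the isotropy group of $z$ in $G_0$ is transitive on $M_z$.

\begin{lemma}\label{tube}
The manifolds $M_z$ are contractible. There is $R\in(0,\infty]$ such that, for every $z$, the normal exponential map of $M_z$ sends the vectors of length less than $R$ diffeomorphically onto the $R$-neighborhood of $M_z$. If $D$ is measurable, one can take $R=\infty$.
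\end{lemma}
\begin{proof}
The cycle $C_0$ is a deformation retract of $D$, and also of $\mathfrak X$ because $M$ is contractible. Hence $\mu$ is a homotopy equivalence and its fibers are contractible. The $M_z$ are congruent closed orbits of groups of isometries, so they have tubular neighborhoods of a uniform radius $R>0$.

If $D$ is measurable and $x\in C_0$, then $\mathfrak q_x$ is stable under the Cartan involution (\cite{W}, Theorem 6.3), and so is $\fg_0\cap\mathfrak q_x$. Then $M_x$ is a connected, complete, totally geodesic submanifold of the Hadamard manifold $M$, and $R=\infty$ is admissible.
\end{proof}

\section{Related results}
Finiteness in degree zero was obtained by Koll\'ar (\cite{K}) from cycle connectivity, and in \cite{HHL} and \cite{HHS} from pseudoconcavity. The sets $Y$ of \cite{HHL} are unions of cycles and need not have smooth boundary. The exhaustion of \cite{HHS} is smooth, but it lives only near $C_0$. Its authors point out that it gives no direct information on the higher cohomology of $D$, and that a global $K_0$-invariant exhaustion would be desirable.

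Hong and Seo (\cite{HS}) computed $d$ for period domains and for classical groups acting on full flag manifolds, using Snow's formula (\cite{Sn}). They record as open both the finiteness of higher cohomology and the degree of concavity of $D$ itself. For their domains the value of $d$ found in \S6 is therefore not new. What is new there is the upper bound $\pc(D)\le d$, and part 4 of Theorem \ref{main}.

Several of our tools are borrowed. Supporting cycles come from \cite{HHL}, and the definition of an exhaustion by minimizing over the cycles through a point appears in \cite{HW}. In the measurable case the map $\Phi$ of \S4 is the Mostow fibration of $D$. Lemma \ref{sommese} is Sommese's smoothing lemma (\cite{So}), which is also used in \cite{HHS}. The spectral sequences in \S5 and \S6.4 are those of the double fibration transform (see \cite{FHW}). The barriers in \S6.3 are $q$-plurisubharmonic in the sense of \cite{HM}, and they are modelled on the quotient of two metrics used in \cite{SW}.

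\section{Supporting cycles and a concave exhaustion}
For $z\in D$ put
$$\rho_0(z)=\dist(o,M_z)^2,\qquad D_R=\{\rho_0<R^2\}.$$
The function $\rho_0$ is continuous and $K_0$-invariant, with zero set $C_0$. It is proper because $\nu$ is proper. In view of Lemma \ref{tube}, the following result contains part 2 of Theorem \ref{main}.

\begin{theorem}\label{exh}
For every flag domain there is a $K_0$-invariant concave exhaustion $\rho:D_R\to[0,R^2)$ of degree $d$ with zero set $C_0$.
\end{theorem}

\noindent
We first locate the directions along supporting cycles in which $L\rho_0$ degenerates. They are Zariski tangent to the sets $C_\xi$, which may be singular. We then remove the excess degeneracy by a perturbation.

\subsection{Basic construction}
For $z\in D_R$ the function $\dist(o,\cdot)^2$ has a unique minimum point $m(z)$ on $M_z$. This minimum is non-degenerate and depends smoothly on $z$. Write $m(z)=\exp(X(z)).o$ with $X(z)\in\fs_0$. Then $\rho_0=B(X,X)$ is smooth on $D_R$.

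The \emph{supporting cycle} at $z$ is $C(z)=C_{m(z)}$. If $y\in C(z)$, then $m(z)\in M_y$. Non-degeneracy of the minimum on $M_y$ therefore gives
\begin{equation}\label{support}
\rho_0(y)\le\rho_0(z)-c\,|X(y)-X(z)|^2\qquad\text{for $y\in C(z)$ near $z$,}
\end{equation}
where $c>0$ is locally uniform in $z$. In particular $\partial\rho_0$ vanishes on $T_z:=T_zC(z)$. The spaces $T_z$ form a smooth subbundle $T$ of rank $q$ of the holomorphic tangent bundle.

For $\gamma\in\fg$ let $\gamma_z$ be the value at $z$ of the associated holomorphic vector field. Define $\eta(z)\in\fn_z$ by
\begin{equation}\label{eta}
\partial\rho_0(\gamma_z)=2B(\eta(z),\gamma),\qquad\gamma\in\fg.
\end{equation}
For $\gamma\in\fg_0$ and real $s$ we have $\rho_0(\exp(s\gamma)z)\le\dist(o,\exp(s\gamma)m(z))^2$, with equality at $s=0$. The derivatives at $s=0$ must agree. They are $2B(\eta+\bar\eta,\gamma)$ and $2B(X,\gamma)$. Since $\eta$ is nilpotent, we obtain
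\begin{equation}\label{real}
\eta+\bar\eta=X,\qquad B(\eta,\eta)=0.
\end{equation}

With $g=\exp X(z)$ put
$$\Phi(z)=(x,\xi)=\big(g^{-1}z,\ \operatorname{Ad}(g^{-1})\eta(z)\big).$$
As $\partial\rho_0$ vanishes on $T_z$, the point $\Phi(z)$ lies in $N^*$. By \eqref{real}, $\xi+\bar\xi=X(z)$. Hence $(x,\xi)\mapsto\exp(\xi+\bar\xi)x$ is a left inverse of $\Phi$. Since $\dim N^*=\dim D$, it follows that $\Phi$ is a $K_0$-equivariant diffeomorphism onto an open subset of $N^*$. Moreover $\xi\ne0$ for $z\notin C_0$.

\subsection{The Levi form along a supporting cycle}
Let $w_z$ be the value at $z$ of the vector field defined by $\overline{\eta(z)}\in\fg$. By \eqref{eta} and \eqref{real},
$$\partial\rho_0(w_z)=2B(\eta,\bar\eta)=\rho_0(z).$$
So $w_z\notin T_z$ for $z\notin C_0$. We abbreviate $L=L\rho_0$.

\begin{lemma}\label{levi}
Let $z\in D_R\setminus C_0$, $t\in T_z$ and $g=\exp X(z)$.
\begin{enumerate}
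\item We have $L(t,t)\le0$ and $|L(w_z,t)|^2\le-c'L(t,t)$, where $c'>0$ is locally uniform in $z$.
\item If $t$ is in the kernel of $L$, then $t^*=(g_*^{-1}t,0)$ is tangent to $N^*\subset C_0\times\fs$ at $\Phi(z)$. For every smooth function $\chi$ near $\Phi(z)$,
$$L(\chi\circ\Phi)(t,t)=L\chi(t^*,t^*).$$
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\partial_t$ and $\bar\partial_t$ for the derivatives in the directions $t$ and $\bar t$. Restricting \eqref{support} to a holomorphic disk in $C(z)$ tangent to $t$ gives
\begin{equation}\label{neg}
L(t,t)\le-2c\,|\partial_tX|^2.
\end{equation}
Differentiation of \eqref{eta} and \eqref{real} gives
\begin{equation}\label{diff}
L(\gamma_z,t)=2B(\bar\partial_t\eta,\gamma),\qquad
\partial_t\eta+\overline{\bar\partial_t\eta}=\partial_tX,\qquad
B(\partial_t\eta,\eta)=0.
\end{equation}
Taking $\gamma=\overline{\eta(z)}$, we find
$$\overline{L(w_z,t)}=2B(\overline{\bar\partial_t\eta},\eta)=2B(\partial_tX,\eta).$$
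Together with \eqref{neg}, this proves 1.

Now let $t$ be in the kernel of $L$. Then $\partial_tX=0$ by \eqref{neg}. By \eqref{diff}, first $\bar\partial_t\eta=0$ and then $\partial_t\eta=0$. So $X$ and $\eta$ are stationary along $\CC t$, and $d\Phi(t)=t^*$.

Choose a holomorphic disk $(x(\zeta),\xi(\zeta))$ in $N^*$ through $\Phi(z)$ with tangent vector $t^*$. Then $\xi(\zeta)=\xi(0)+\zeta^2\xi_2+O(|\zeta|^3)$. The function $u(X',x')=\chi(\Phi(\exp(X')x'))$ is smooth near $(X(z),x(0))$ in $\fs_0\times C_0$. Therefore, for some constant $\beta$,
\begin{align*}
\chi(x(\zeta),\xi(\zeta))&=u\big(X(z)+\zeta^2\xi_2+\bar\zeta^2\bar\xi_2+O(|\zeta|^3),\,x(\zeta)\big)\\
&=\chi(\Phi(g\,x(\zeta)))+\operatorname{Re}(\beta\zeta^2)+O(|\zeta|^3).
\end{align*}
The disk $g\,x(\zeta)$ is holomorphic with tangent vector $t$. Applying $\partial^2/\partial\zeta\partial\bar\zeta$ at $0$ proves 2.
\end{proof}

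\subsection{Perturbation}
We include a proof of Sommese's lemma because we need an invariant function.

\begin{lemma}\label{sommese}
There is a smooth $K_0$-invariant function $\chi$ on $\PP(N^*)$ with $|\chi|\le1$ such that, at each point, $L\chi$ has at most $a$ non-negative eigenvalues on every subspace of $\ker d\pi$.
\end{lemma}
\begin{proof}
Choose closed $K$-stable subvarieties $\PP(N^*)=A_0\supset\dots\supset A_{l+1}=\emptyset$ such that $A_j\setminus A_{j+1}$ is smooth and $\pi$ has locally constant rank on it. Patch the sums of squared moduli of local generators of the ideal of $A_j$ by a partition of unity, and average over $K_0$. This gives a function $f_j$ whose Levi form at each point of $A_j$ is semipositive, with kernel the Zariski tangent space of $A_j$.

Let $\omega$ be the pullback by $\pi$ of a Fubini--Study metric. The form $\Theta_j=Lf_j+\omega$ is semipositive along $A_j$. Along $A_j\setminus A_{j+1}$ its kernel is tangent to a $\pi$-fiber in that stratum, so has dimension at most $a$.

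We find constants $b_j>0$, by descending induction, such that $\sum_{i\ge j}b_i\Theta_i$ has at most $a$ non-positive eigenvalues along $A_j$. The sum over $i>j$ has this property on an open neighborhood $U$ of $A_{j+1}$. Adding $b_j\Theta_j$ preserves it on $A_j\cap U$, and for large $b_j$ produces it on the compact set $A_j\setminus U$. Since $\omega$ vanishes on $\ker d\pi$, a small positive multiple of $-\sum b_jf_j$ is the required function.
\end{proof}

\begin{lemma}\label{linear}
Let $H$ and $H'$ be continuous Hermitian forms on a vector bundle over a compact space. Let $S$ be a subbundle of rank $k$ on which $H\le0$. Suppose that at each point $H'$ has at most $a$ non-negative eigenvalues on $S\cap\ker H$. Then, for all sufficiently small $\ve>0$, the form $H+\ve H'$ has at least $k-a$ negative eigenvalues at every point.
\end{lemma}
\begin{proof}
Use a metric to regard $H$ as a self-adjoint endomorphism, and fix $\delta>0$ with $\delta\|H\|<1$. Then $\tilde S=(1-\delta H)S$ is a subbundle of rank $k$. For $v\in S$,
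$$H(v-\delta Hv,v-\delta Hv)\le H(v,v)-\delta|Hv|^2.$$
Thus $H\le0$ on $\tilde S$, and its null vectors in $\tilde S$ are exactly those of $S\cap\ker H$.

At a given point, take a complement of $S\cap\ker H$ in $\tilde S$ and add to it a maximal $H'$-negative subspace of $S\cap\ker H$. The sum has dimension at least $k-a$, and $AH+H'$ is negative definite on it for some $A>0$. By continuity, $AH+H'$ has a negative subspace of the same dimension in $\tilde S$ at nearby points. Since $H\le0$ on $\tilde S$, this persists when $A$ is increased. Compactness finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exh}]
We work on $D_R\setminus C_0$, and we write $\chi$ also for the pullback by $\Phi$ of the function of Lemma \ref{sommese}.

By Lemma \ref{levi}(1) and the properness of $\rho_0$, there is a smooth positive function $A$ on $(0,R^2)$ such that, for $v=t+\beta w_z$ with $t\in T_z$ and $\beta\in\CC$,
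$$L(v,v)-A(\rho_0)|\partial\rho_0(v)|^2\le\tfrac12L(t,t)-|\beta|^2.$$
Choose $\kappa$ on $(0,R^2)$ with $\kappa'>0$ and $\kappa''=-A\kappa'$. Let $I$ be its range and put $f=\kappa\circ\rho_0$. Then $Lf=\kappa'\cdot(L-A|\partial\rho_0|^2)$ is non-positive on the bundle $S=T\oplus\CC w$ of rank $q+1$, and $S\cap\ker Lf=T\cap\ker L$.

The map $t\mapsto t^*$ embeds $T\cap\ker L$ linearly in $\ker d\pi$. By Lemmas \ref{levi}(2) and \ref{sommese}, $L\chi$ has at most $a$ non-negative eigenvalues on $T\cap\ker L$. Lemma \ref{linear} now gives the following.
\begin{itemize}
\item[$(*)$] On each compact set, and for all small constants $\ve>0$, the function $f+\ve\chi$ has no critical points and has at least $q+1-a=d+1$ negative Levi eigenvalues.
\end{itemize}
At least $d$ negative eigenvalues then remain on the complex tangent spaces of its level sets.

It remains to let $\ve$ vary with the level. Choose a smooth function $\ve:I\to(0,1)$ with $|\ve'|<\frac12$. Take it so small that, for every $s\in I$, we have $[s-2\ve(s),s+2\ve(s)]\subset I$ and the conclusion of $(*)$ holds for $f+\ve(s)\chi$ on $\{|f-s|\le\ve(s)\}$. For fixed $z$ the map $s\mapsto s-\ve(s)\chi(z)$ is an increasing diffeomorphism of $I$. Hence the equation
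$$f(z)+\ve(s)\chi(z)=s$$
defines a smooth $K_0$-invariant function $s(z)$. It tends to an end of $I$ exactly when $f(z)$ does.

The function $s(z)$ has no critical points, and $\{s(z)<s_0\}=\{f+\ve(s_0)\chi<s_0\}$. So $\rho=\kappa^{-1}(s(z))$, extended by $0$ on $C_0$, has all the required properties.
\end{proof}

\section{Finiteness of cohomology}
We now prove part 1 of Theorem \ref{main}. For measurable $D$ it follows from Theorems \ref{AG} and \ref{exh}. The argument below applies to every flag domain, since it uses the exhaustion only near $C_0$ and then moves the cycle.

Fix a coherent sheaf $\F$ on $D$ and put $\mathcal R^i=R^i\nu_*\mu^{-1}\F$, where $\mu^{-1}$ is the topological inverse image. Since $\nu$ is proper, the stalk of $\mathcal R^i$ at $m$ is $H^i(C_m,\F|_{C_m})$.

\begin{proposition}\label{local}
For $i<d-\hd\F$ the sheaf $\mathcal R^i$ is locally constant of finite rank.
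\end{proposition}
\begin{proof}
Let $Y_c=\{\rho<c\}$, $0<c<R^2$, with $\rho$ as in Theorem \ref{exh}. For $g\in G_0$ the sets $gY_c$ form a neighborhood basis of $gC_0$. By Theorem \ref{AG}, the spaces $H^i(gY_c,\F)$ are finite-dimensional and the restriction maps between them are bijective. Hence each of them maps bijectively to $H^i(gC_0,\F|_{gC_0})$.

Fix $g$ and $0<c_1<c_2<c_3<c_4<R^2$. For $g'$ near $g$,
$$gY_{c_1}\subset g'Y_{c_2}\subset gY_{c_3}\subset g'Y_{c_4}.$$
The restriction $H^i(gY_{c_3},\F)\to H^i(g'Y_{c_2},\F)$ is injective, because the restriction from $gY_{c_3}$ to $gY_{c_1}$ factors through it. It is surjective, because the restriction from $g'Y_{c_4}$ to $g'Y_{c_2}$ factors through it. Consequently
$$H^i(gY_{c_3},\F)\to H^i(C_m,\F|_{C_m})$$
is bijective for all $m$ near $g.o$. These maps are the stalks of a morphism, defined near $g.o$, from a constant sheaf to $\mathcal R^i$.
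\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
The map $\mu$ is a fiber bundle with contractible fibers. By the homotopy invariance of sheaf cohomology (\cite{KS}, \S2.7), $H^i(D,\F)\cong H^i(\mathfrak X,\mu^{-1}\F)$ for all $i$.

For $j<d-\hd\F$ the sheaf $\mathcal R^j$ is locally constant on the cell $M$. It is therefore constant and has no higher cohomology. For $i<d-\hd\F$ the Leray spectral sequence of $\nu$ then gives
$$H^i(\mathfrak X,\mu^{-1}\F)\cong H^0(M,\mathcal R^i)\cong\mathcal R^i_o=H^i(C_0,\F|_{C_0}).$$
The composite isomorphism is the restriction map, and its target is finite-dimensional.
\end{proof}

\section{Exact degrees in classical flag manifolds}
\subsection{The domains}
Let $W=W_+\oplus W_-$ be an orthogonal decomposition of a complex vector space with inner product $\langle\,,\rangle$, where $\dim W_+=p\ge1$ and $\dim W_-=p'\ge1$. Let $J=\pm1$ on $W_\pm$ and put $h(u,v)=\langle Ju,v\rangle$. We consider four cases:
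$$\text{(U)}\ SU(p,p'),\qquad\text{(H)}\ Sp(\tfrac p2,\tfrac{p'}2),\qquad\text{(O)}\ SO_0(p,p'),\qquad\text{(S)}\ Sp(2p,\mathbb R),\ p=p'.$$
In the last three, $G$ preserves a bilinear form $b$, and $h(u,v)=b(u,\bar v)$ for an antilinear isometry $u\mapsto\bar u$. In case (O), $b$ is symmetric and the bar is an involution commuting with $J$. In case (S), $b$ is alternating and the bar is an involution anticommuting with $J$.

The points of $Z$ are flags $V_1\subset\dots\subset V_l$ of proper non-zero subspaces, which are $b$-isotropic in the last three cases. We make two assumptions:
\begin{itemize}
\item in case (S), $V_l$ is Lagrangian;
\item in case (O) with $pp'$ odd, $2\dim V_l<p+p'$.
\end{itemize}
All domains in parts 3 and 4 of Theorem \ref{main} are included. Period domains of odd weight belong to case (S), and those of even weight to case (O).

On $D$ the form $h|_{V_j}$ is non-degenerate, of constant signature $(r_j,r_j')$. The cycle $C_0$ consists of the flags in $D$ with $V_j=V_j^+\oplus V_j^-$, where $V_j^\pm=V_j\cap W_\pm$. In cases (U), (H) and (O) it is a product $C^+\times C^-$ of manifolds of flags in $W_+$ and $W_-$. In these three cases put
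\begin{align*}
e_j^+&=p-r_j+r_j'-\epsilon_j&&\text{if }r_j\ge1\text{ and }r_j'<p',\\
e_j^-&=p'-r_j'+r_j-\epsilon_j&&\text{if }r_j'\ge1\text{ and }r_j<p.
\end{align*}
Here $\epsilon_j=0$ in cases (U) and (H). In case (O), $\epsilon_j=1$ if $2\dim V_j<p+p'$, and $\epsilon_j=2$ otherwise. In case (S) put $e_l^+=r_l'$ if $r_l\ge1$, and $e_l^-=r_l$ if $r_l'\ge1$. In all cases let $e$ be the minimum of those $e_j^\pm$ which are defined. Replacing $h$ by $-h$ interchanges the two signs.

\begin{theorem}\label{exact}
For these domains $\pc(D)=d=e$.
\end{theorem}

\noindent
Theorem \ref{exh} gives $d\le\pc(D)$. The next two paragraphs show that $e\le d$ and $\pc(D)\le e$.

\subsection{The ampleness}
\begin{proposition}\label{lower}
We have $d\ge e$.
\end{proposition}
\begin{proof}
The points of $\PP(\fs)$ whose $\pi$-fiber has dimension $a$ form a non-empty closed $K$-stable set. So, as in \cite{Sn}, the minimum in \eqref{defd} is attained at a highest weight vector $\xi$. Complete each flag by $0$, $W$ and the $b$-orthogonal complements of its members. Then $\xi\in\fn_x$ means that $\xi$ maps each member of the completed flag $x$ into the preceding one. A rank one map $\beta(\cdot)v$ does this only if $v\in V\subset\ker\beta$ for some member $V$.

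In case (S), $\xi=b(\cdot,v)v$ with, say, $v\in W_+$. Then $C_\xi\subset\{v\in V_l^+\}$. If this set is non-empty, then $r_l\ge1$ and its codimension is $p-r_l=e_l^+$.

In case (U) we may assume that $\xi=\beta(\cdot)v$ with $v\in W_+$ and $\beta\in W_-^*$. In cases (H) and (O), $\xi=b(\cdot,w)v\pm b(\cdot,v)w$, where $v\in W_+$ and $w\in W_-$ are isotropic unless the space containing them is a line. There we put $\beta=b(\cdot,w)$. Since the flags in $C_0$ are $J$-stable, the criterion above applies to the summand $\beta(\cdot)v$. Hence $C_\xi$ lies in the union of the sets
$$S_j^+=\{v\in V_j^+,\ \beta|_{V_j^-}=0\}$$
and, in cases (H) and (O), of the sets $S_j^-$ obtained by interchanging $v$ and $w$.

Suppose that $S_j^+\neq\emptyset$, so that $e_j^+$ is defined. The condition on $V_j^+$ has codimension $p-r_j$ in cases (U) and (H), and $p-r_j-1$ in case (O). The condition on $V_j^-$ has codimension $r_j'$, except in case (O) with $2r_j'=p'$. There it says that $w\in V_j^-$ and has codimension $r_j'-1$.

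Thus $\operatorname{codim}S_j^+=e_j^+$, unless we are in case (O) with $2r_j'=p'$ and $2r_j<p$. In that situation
\begin{equation}\label{exc}
\operatorname{codim}S_j^+=e_j^+-1\ge r_j+r_j'-1=e_j^-.
\end{equation}
So $\operatorname{codim}S_j^+\ge e$ in all cases. The sets $S_j^-$ are treated symmetrically.
\end{proof}

\subsection{An upper bound on the pseudoconcavity}
Fix $j$ such that $e_j^+$ is defined. Write $V=V_j$, $k=\dim V$ and $(r,r')=(r_j,r_j')$. The eigenvalues of $h|_V$ with respect to $\langle\,,\rangle$ lie in $[-1,1]$. Let $\lambda$ be the smallest positive one. Then
$$\psi=-\log\lambda$$
is a continuous non-negative function on $D$.

\begin{proposition}\label{barrier}
For every $z\in D$ there is a smooth function $u\le\psi$ near $z$, with $u(z)=\psi(z)$, whose Levi form at $z$ is non-negative on a subspace of codimension at most $e_j^+$. Moreover $\psi$ has no local maximum.
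\end{proposition}
\begin{proof}
Let $V$ now be the subspace belonging to $z$. Choose an orthonormal eigenbasis $y_1,\dots,y_k$ of $V$, with eigenvalues $\lambda_i$, such that $y=y_k$ has eigenvalue $\lambda$. The eigenvector condition reads $Jy_i-\lambda_iy_i\in V^\perp$, where $\perp$ refers to $\langle\,,\rangle$.

For $V'$ near $V$ let $\ell=\langle\cdot,y\rangle|_{V'}$, and let $h^*$ be the form on $V'^*$ dual to $h|_{V'}$. Put
$$u(V')=\log h^*(\ell,\ell)-\log|\ell|^2.$$
The largest eigenvalue of $h^*$ is $1/\lambda(V')$. So $u\le\psi$, with equality at $V$.

\medskip\noindent
\emph{The Levi form.} Let $V'$ be the graph of $\zeta\phi$, where $\phi\in\operatorname{Hom}(V,V^\perp)$. Then $\ell$ is the last element of the basis dual to the vectors $y_i+\zeta\phi y_i$. Taking Schur complements in the two Gram matrices gives, up to $O(|\zeta|^3)$,
\begin{align*}
|\ell|^{-2}&=1+|\zeta|^2|\phi y|^2,\\
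h^*(\ell,\ell)^{-1}&=h(y+\zeta\phi y,y+\zeta\phi y)-\sum_{i<k}\lambda_i^{-1}\big|\zeta h(\phi y,y_i)+\bar\zeta h(y,\phi y_i)\big|^2.
\end{align*}
Let $V^h$ be the $h$-orthogonal complement of $V$, and let $\hat y$ be the $h$-orthogonal projection of $\phi y$ to $V^h$. We obtain $\partial u(\phi)=-\lambda^{-1}h(\phi y,y)$ and
$$Lu(\phi,\phi)=|\phi y|^2-\lambda^{-1}h(\hat y,\hat y)+\lambda^{-1}\sum_{i<k}\lambda_i^{-1}|h(\phi y_i,y)|^2.$$
This is non-negative under the following linear conditions on $\phi$:
\begin{enumerate}
\item[(i)] $\hat y$ lies in a fixed maximal negative subspace of $V^h$;
\item[(ii)] $h(\phi y_i,y)=0$ whenever $\lambda_i<0$.
\end{enumerate}
These are $p-r$ and $r'$ conditions respectively, which settles cases (U) and (H).

In cases (O) and (S), tangent vectors coming from $Z$ satisfy $b(\phi v,v')+b(v,\phi v')=0$ for $v,v'\in V$. In case (O) the vector $\bar y\in V^h$ is positive, and $h(\hat y,\bar y)=b(\phi y,y)=0$. If the negative subspace in (i) is chosen $h$-orthogonal to $\bar y$, then (i) imposes only $p-r-1$ conditions. This settles case (O) with $\epsilon_j=1$.

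In the two remaining cases $2k=\dim W$, so $V^h=\bar V$ and $V^\perp=J\bar V$. Hence $y-\lambda Jy=\bar y'$ for some $y'\in V$, and
$$h(\phi y_i,y)=\langle\phi y_i,Jy-\lambda y\rangle=b(\phi y_i,y').$$

In case (O) we have $Jy'+\lambda y'=(1-\lambda^2)J\bar y\in V^\perp$. We may therefore choose the basis so that $y'$ is a multiple of some $y_i$ with $\lambda_i<0$. Condition (ii) for this index holds automatically, so the count drops by one more.

In case (S) we have $Jy'-\lambda y'=(1-\lambda^2)J\bar y\in V^\perp$. So $y\mapsto y'$ is an antilinear endomorphism of the $\lambda$-eigenspace. Its square is $1-\lambda^2$, and it vanishes if $\lambda=1$. We may therefore choose $y$ with $y'\in\CC y$. Impose the $r'$ conditions $b(\phi y,y_i)=0$ for $\lambda_i<0$. They imply (ii), because $b(\phi y_i,y)=b(\phi y,y_i)$. They also say that $\hat y$ is $h$-orthogonal to the corresponding $\bar y_i$. These span a maximal positive subspace of $\bar V$, so (i) holds. This proves the first assertion in all cases.

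\medskip\noindent
\emph{Absence of local maxima.} If $\psi$ has a local maximum at $z$, then so does $u$. The formula for $\partial u$ shows that $Jy-\lambda y$ is orthogonal to $\fg y$. In cases (U), (H) and (S) we have $\fg y=W$, so $Jy=\lambda y$ and $\lambda=1$.

In case (O) we have $\fg y=(J\bar y)^\perp$, so $y-\lambda Jy=c\bar y$ for some $c\in\CC$. For the components $y_\pm\in W_\pm$ this gives $(1\mp\lambda)|y_\pm|=|c|\,|y_\pm|$. Since $\lambda>0$ and $y_+\ne0$, we get $y_-=0$ and again $\lambda=1$.

Thus $\psi(z)=0$, and $\psi$ vanishes near $z$. This means that $\dim(V_j\cap W_+)\ge r$ on an open subset of $Z$, and hence on all of $Z$. Now take a flag in $C_0$ and $0\ne v\in V_j^+$. In all four cases $\fs v=W_-$. Since $r'<p'$, there is $\xi\in\fs$ with $\xi v\notin V_j^-$. For small $s\ne0$ the projection of $\exp(s\xi)V_j$ to $W_-$ has rank greater than $r'$. Its kernel then has dimension less than $r$, a contradiction.
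\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
By symmetry we may assume that $e=e_j^+$. Let $F:\Delta\to D$ be a holomorphic map of a closed polydisk of dimension greater than $e$. For $\ve>0$ the function $\psi\circ F+\ve|\zeta|^2$ has no interior maximum. Indeed, at such a point $u\circ F+\ve|\zeta|^2$ would have a local maximum, with $u$ as in Proposition \ref{barrier}. Then $F^*Lu$ would be negative definite, which the dimension of $\Delta$ excludes. Letting $\ve\to0$, we see that $\psi\circ F$ attains its maximum on $\partial\Delta$.

Suppose that $Y\Subset D$ displays pseudoconcavity of a degree greater than $e$. If the maximum of $\psi$ on the closure of $Y$ is attained at a boundary point, then it is also attained on the boundary of the polydisk through that point. In any case it is attained in the open set $Y$, contrary to Proposition \ref{barrier}. Thus $\pc(D)\le e\le d\le\pc(D)$.
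\end{proof}

\subsection{Cohomology in degree $d$}
We now consider cases (U) and (H), and case (O) with $2\dim V_l<p+p'$. After changing the sign of $h$ if necessary, choose $j$ with $d=e_j^+$, and keep the notation $k,r,r'$. In case (O), \eqref{exc} shows that $2r'<p'$. Let $\mathcal V$ be the tautological bundle with fiber $V_j$. The following result proves part 4 of Theorem \ref{main}.

\begin{theorem}\label{infinite}
For all large $m$ the space $H^d(D,S^m\mathcal V\otimes\det\mathcal V)$ is infinite-dimensional.
\end{theorem}
\begin{proof}
Let $Z_1$ be $\PP(W)$ in cases (U) and (H), and the quadric of isotropic lines in case (O). Put $\mathcal L=\mathcal O_{Z_1}(-m-k)$. Let $\varpi:\mathfrak Y=\PP(\mathcal V)\to D$ be the bundle of lines in $\mathcal V$, and $\tau:\mathfrak Y\to Z_1$ the natural holomorphic submersion.

The positive and negative eigenspaces of $h$ give a smooth splitting $\mathcal V=\mathcal V^+\oplus\mathcal V^-$ over $D$. The closed connected submanifold $A=\PP(\mathcal V^+)$ of $\mathfrak Y$ has normal bundle $\mathcal O(1)\otimes\mathcal V^-$, of complex rank $r'$. It is mapped by $\tau$ into a flag domain $D_1\subset Z_1$ consisting of positive lines. The base cycle $C_1$ of $D_1$ is a component of $Z_1\cap\PP(W_+)$. It has dimension $q_1=p-1-\epsilon_j$ and normal bundle $\mathcal O(1)\otimes W_-$. Note that
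$$q_1+2r'=d+k-1.$$

\noindent
\emph{Step 1. The restriction $H^{q_1}(D_1,\mathcal L)\to H^{q_1}(C_1,\mathcal L|_{C_1})$ has infinite rank.} Let $\mathcal I$ be the ideal sheaf of $C_1$. On the measurable domain $D_1$, coherent cohomology vanishes in degrees above $q_1$ (\cite{SW}). So $H^{q_1}(D_1,\mathcal L)$ surjects onto $H^{q_1}(C_1,\mathcal L/\mathcal I^s\mathcal L)$ for every $s$, and this map factors through the restriction. The quotient $\mathcal I^s\mathcal L/\mathcal I^{s+1}\mathcal L$ is a sum of copies of $\mathcal O_{C_1}(-s-m-k)$. It has cohomology only in degree $q_1$, and this is non-zero for large $s$. The dimensions of the spaces $H^{q_1}(C_1,\mathcal L/\mathcal I^s\mathcal L)$ are therefore unbounded.

\medskip\noindent
\emph{Step 2. The space $H^{d+k-1}(\mathfrak Y,\tau^{-1}\mathcal L)$ is infinite-dimensional.} Let $\vartheta\in H^{2r'}_A(\mathfrak Y,\CC)$ be the Thom class of $A$. For $\alpha\in H^{q_1}(D_1,\mathcal L)$ the product $\vartheta\cup\tau^{-1}\alpha$ is defined on $\tau^{-1}(D_1)$ and has support in $A$. By excision it gives a class $\tilde\alpha\in H^{q_1+2r'}(\mathfrak Y,\tau^{-1}\mathcal L)$.

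The compact complex manifold $A_0=A\cap\varpi^{-1}(C_0)$ is a $K$-equivariant fiber bundle $\tau_0:A_0\to C_1$, and
$$\tilde\alpha|_{A_0}=c\cup\tau_0^{-1}(\alpha|_{C_1}),\qquad c=c_{r'}(\mathcal O(1)\otimes\mathcal V^-).$$
Each fiber of $\tau_0$ is a product with $C^-$ as a factor, and $\mathcal O(1)$ is trivial on it. On such a fiber, $(-1)^{r'}c$ is the class of the zero scheme of the section $\beta$ of $(\mathcal V^-)^*$ from the proof of Proposition \ref{lower}. That scheme is non-empty of codimension $r'$.

Hence, for a K\"ahler class $\omega$ on $A_0$ and the appropriate exponent $s$, the fiber integral of $c\cup\omega^s$ is a non-zero constant. By the projection formula, the fiber integral of $\tilde\alpha|_{A_0}\cup\omega^s$ is this constant times $\alpha|_{C_1}$. By Step 1, the map $\alpha\mapsto\tilde\alpha$ has infinite rank.

\medskip\noindent
\emph{Step 3. Descent to $D$.} The relative de Rham complex $\Omega_\tau^\bullet\otimes\tau^*\mathcal L$ resolves $\tau^{-1}\mathcal L$. The fibers of $\varpi$ are projective spaces of dimension $k-1$. For large $m$, Serre vanishing and duality show that $\Omega_\tau^s\otimes\tau^*\mathcal L$ has cohomology on them only in degree $k-1$. By homogeneity this holds on all fibers at once. The direct images $\mathcal E_s=R^{k-1}\varpi_*(\Omega_\tau^s\otimes\tau^*\mathcal L)$ are homogeneous vector bundles, with $\mathcal E_0=S^m\mathcal V\otimes\det\mathcal V$.

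In the spectral sequence of this resolution, the terms contributing to $H^{d+k-1}(\mathfrak Y,\tau^{-1}\mathcal L)$ are the spaces $H^{d-s}(D,\mathcal E_s)$, $s\ge0$. Those with $s\ge1$ are finite-dimensional by Theorem \ref{main}(1). By Step 2, $H^d(D,\mathcal E_0)$ is infinite-dimensional.
\end{proof}

\begin{example}
For the $SU(p,p')$-orbit of subspaces of signature $(r,r')$ in a Grassmannian, with $0<r<p$ and $0<r'<p'$,
$$\pc(D)=\min\{p-r+r',\ p'-r'+r\}.$$
This is the lower bound computed in \cite{HHL}, once the entry $p-r+p'$ printed in the arXiv version is read as $p-r+r'$. It is also the first degree in which a vector bundle on $D$ has infinite-dimensional cohomology. For a period domain of weight two with $h^{1,1}\ge1$, both numbers equal $h^{2,0}-1$.
\end{example}

\noindent
\textbf{Remark.} Part 1 of Theorem \ref{main} holds for all flag domains, but two questions are left open. If $D$ is not measurable, the concave exhaustion has been constructed only on $D_R$. The equality $\pc(D)=d$ has been proved only for the domains of \S6.1. In particular we do not decide it for the exceptional groups, or for $Sp(2p,\mathbb R)$ acting on non-Lagrangian isotropic Grassmannians.

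\end{document}
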